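# Which functions force uniqueness of the C\*-norm?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabral, Forger and Melo proved that a dense \*-subalgebra of a C\*-algebra has a unique C\*-norm if it is closed under the whole $C^\infty$ functional calculus. We replace this sufficient condition by necessary and sufficient ones. We determine exactly which single continuous functions force uniqueness when they operate boundedly on a Banach \*-subalgebra. We also determine exactly which homogeneous Banach spaces of $C^2$ functions force uniqueness, with no boundedness assumption. Both answers are given by one explicit series of best approximations. Finally, we decide when a Rieffel algebra with Denjoy–Carleman symbols has a unique C\*-norm.

## 1. Introduction

Let $B$ be a dense \*-subalgebra of a C\*-algebra $A$. Let $A^1$ be $A$ if $A$ is unital and its unitization otherwise, and put $B^1=B+\mathbb C1$.

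We call $B$ *spectrally invariant* if $B^1$ is inverse-closed in $A^1$. We say that $B$ *separates ideals* if $I\cap B$ is dense in $I$ for every closed ideal $I$ of $A$. Together these properties imply that $B$ has a unique C\*-norm [CFM, Theorem 2.3].

A *Banach* (or *Fréchet*) *\*-subalgebra* is a continuously included \*-subalgebra that is complete for one submultiplicative \*-norm (or for a sequence of submultiplicative \*-seminorms).

### Previously known results

The main criterion of Cabral, Forger and Melo [CFM, Theorem 2.5] says that $B$ has a unique C\*-norm if $g(b)\in B^1$ for all self-adjoint $b\in B^1$ and all smooth $g$. They apply it to Rieffel's algebras of smooth symbols.

The most general functional-calculus criteria I know are Barnes' local regularity [Ba] and the local normality of Kissin and Shulman [KS]; see also [BC]. These assume a supply of cut-off functions. Following Domar [Do] and Dixmier [Di], cut-offs are usually obtained from the Beurling–Domar condition
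$$\int_{\mathbb R}\frac{\log\|e^{itb}\|_B}{1+t^2}\,dt<\infty .$$
Recent work establishes such growth estimates for large classes of algebras. Flores [F1] proves $\|e^{itb}\|_B=O(e^{|t|^\tau})$ with $\tau<1$ for $(k,p,q)$-differential subalgebras, and deduces symmetry and \*-regularity. Polynomial bounds for rapid decay algebras are proved in [F2] and [HKM].

All of these are sufficient conditions. To my knowledge, the functions whose calculus forces uniqueness have not been characterized before.

### New results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with normalized measure. For $h\in C(\mathbb T)$, let $E_k(h)$ be the uniform distance from $h$ to the trigonometric polynomials of degree at most $k$. With $1/0=\infty$, put
$$
\varepsilon_n(h)=\min\Big\{1,\ \min_{1\le k\le n}\frac1k\log\Big(e+\frac1{kE_k(h)}\Big)\Big\},
\qquad S(h)=\sum_{n\ge1}\frac{\varepsilon_n(h)}n. \tag{1}
$$
For continuous $f:\mathbb R\to\mathbb R$ and $R\in\mathbb N$, put $f_R(x)=f(R\cos x)$. Then $E_k(f_R)$ is the error of best approximation of $f$ on $[-R,R]$ by polynomials of degree at most $k$.

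We say that $f$ *operates continuously* on a Banach \*-subalgebra $B$ if $b\mapsto f(b)$ is a continuous self-map of $B^1_{sa}$.

We say that $f$ *operates boundedly* if, for every compact $Q\subset B^1_{sa}$, the averages $\int_Qf(b)\,d\nu(b)$ form a bounded subset of $B^1$. Here $\nu$ ranges over the probability measures on $Q$, and the integrals are computed in $A^1$. Continuous operation implies bounded operation. If the unit ball of $B^1$ is closed in $A^1$, bounded operation just means that each $f(Q)$ is a bounded subset of $B^1$.

Finally, put
$$W(\lambda)=\sup\{\|e^{ib}\|_B:\ b\in B^1_{sa},\ \|b\|_B\le\lambda\}.$$

**Theorem A (one function).** *For a continuous $f:\mathbb R\to\mathbb R$, the following are equivalent.*

- *(a) Every dense Banach \*-subalgebra of a C\*-algebra on which $f$ operates boundedly has a unique C\*-norm.*
- *(b) Every such subalgebra is spectrally invariant, separates ideals, and satisfies $\int_1^\infty\lambda^{-2}\log W(\lambda)\,d\lambda<\infty$.*
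- *(c) Either $f$ is not locally Lipschitz, or $S(f_R)<\infty$ for some $R$.*

*If (c) fails, then $f$ operates boundedly on a dense, spectrally invariant Banach \*-subalgebra of $C(\mathbb T)$ with a continuum of C\*-norms.*

*If $f\in C^1$, "boundedly" may be replaced by "continuously" throughout. If $f$ is $2\pi$-periodic, $S(f_R)$ may be replaced by $S(f)$.*

For spaces of functions, no boundedness is needed and $B$ need not be complete. A *homogeneous class* is a Banach space $\mathcal F$, continuously included in $C^2(\mathbb T)$ and stable under conjugation, on which translations act isometrically and strongly continuously. Define $\varepsilon_n(\mathcal F)$ and $S(\mathcal F)$ by (1), using
$$E_k(\mathcal F)=\sup\{E_k(h):\|h\|_{\mathcal F}\le1\}.$$

**Theorem B (classes of functions).** *For a homogeneous class $\mathcal F$, the following are equivalent.*

- *(a) $S(\mathcal F)<\infty$.*
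- *(b) Let $B$ be any dense \*-subalgebra of a C\*-algebra. Suppose that each $b\in B_{sa}$ lies in a Fréchet \*-subalgebra $D$, with $1\in D\subset B^1$, such that $h(sb)\in D$ for all $h\in\mathcal F$ and $s\in\mathbb R$. Then $B$ is spectrally invariant, separates ideals, and has a unique C\*-norm.*
- *(c) Every dense Banach \*-subalgebra $B$ such that $h(b)\in B^1$ for all $h\in\mathcal F$ and $b\in B^1_{sa}$ has a unique C\*-norm.*

Theorem B contains [CFM, Theorem 2.5]. Indeed, take $D=\{g(b):g\in C^\infty(\mathbb R)\}$ with the quotient topology. Take for $\mathcal F$ the functions with spectrum in $\{\pm2^l:l\ge1\}$ such that
$$\sum_{l,\pm}|\hat h(\pm2^l)|\,e^{2^l/l^2}<\infty .$$
Then $\varepsilon_n(\mathcal F)=O((\log n)^{-2})$, so (a) holds. This class contains no cut-off function, since a nonzero Hadamard lacunary series cannot vanish on an interval [Z].

Our last result concerns the application in [CFM]. Let $\mathcal C\ne0$ be a C\*-algebra and $J$ a real skew-symmetric $d\times d$ matrix. Let $\mathcal B=\mathcal B_J^{\mathcal C}(\mathbb R^d)$ be Rieffel's algebra [R] of smooth $\mathcal C$-valued functions with all derivatives bounded. Its product is
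$$(a\times b)(x)=\iint a(x+Ju)\,b(x+v)\,e^{2\pi iu\cdot v}\,dv\,du .$$
Let $(m_k)$ be log-convex, with $m_0=m_1=1$ and $m_{k+1}\le H^km_k$ for some $H$. Let $\mathcal B^m$ consist of the $a\in\mathcal B$ such that, for some $C$ and all $\alpha$,
$$\|\partial^\alpha a\|_\infty\le C^{|\alpha|+1}\alpha!\,m_{|\alpha|}.$$

**Theorem C.** *$\mathcal B^m$ is a dense, spectrally invariant \*-subalgebra of the C\*-completion of $\mathcal B$. It has a unique C\*-norm if and only if*
$$\det J\neq0\qquad\text{or}\qquad\sum_k\frac{m_k}{(k+1)m_{k+1}}<\infty .$$

### Tools

We use the Denjoy–Carleman theorem [H, §1.3] and the following standard facts [Z].

- *Jackson.* $E_k(h)$ is $O(1/k)$ for Lipschitz $h$, $o(1/k)$ for $h\in C^1$, and at most $C\|h''\|_\infty/k^2$ for $h\in C^2$.
- *Bernstein.* A trigonometric polynomial $q$ of degree at most $k$ satisfies $\|q'\|_\infty\le k\|q\|_\infty$ and $|q(x+iy)|\le e^{k|y|}\|q\|_\infty$.

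We write $F_k$ for the Fejér kernel, with $\hat F_k(n)=(1-|n|/k)_+$, and $V_k=2F_{2k}-F_k$. Thus $\|V_k\|_1\le3$, $\deg V_k<2k$, and $V_k$ reproduces trigonometric polynomials of degree at most $k$. Constants $C$ may change from line to line.

## 2. From growth estimates to uniqueness

This section records the known mechanism [Do, Di, BC, CFM] in the form we need.

**Lemma 1.** *Let $\Omega\ge0$ be nondecreasing with $\int_1^\infty\Omega(t)t^{-2}dt<\infty$. Every neighbourhood of $0$ supports a probability measure $\mu$ with $|\hat\mu(t)|\le Ce^{-\Omega(|t|)}$.*

*Proof.* Put $N_j=\lceil\Omega(2^{j+1})\rceil$, so that $\sum N_j2^{-j}<\infty$. Convolve, over all $j\ge j_0$, $N_j$ copies of the uniform distribution on $[-e2^{-j},e2^{-j}]$. The support of the resulting measure is small when $j_0$ is large. For $2^j\le|t|\le2^{j+1}$ and $j\ge j_0$, we have $|\hat\mu(t)|\le e^{-N_j}$. ∎

**Lemma 2.** *Let $B$ be a dense \*-subalgebra of $A$. Suppose each $b\in B_{sa}$ lies in a Fréchet \*-subalgebra $D$, with $1\in D\subset B^1$, such that for each defining seminorm $p$ the function*
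$$W_p(\lambda)=\max\{1,\ \sup_{|t|\le\lambda}p(e^{itb})\}$$
*satisfies $\int_1^\infty\lambda^{-2}\log W_p(\lambda)\,d\lambda<\infty$. Then $B$ is spectrally invariant and separates ideals. Hence it has a unique C\*-norm.*

*Proof.* Fix $b$, and let $p_1,p_2,\dots$ be the seminorms of $D$. Choose $C_l$ such that $\int_1^\infty\lambda^{-2}(\log W_{p_l}-C_l)_+\,d\lambda\le2^{-l}$. Apply Lemma 1 to $\Omega=\sum_l(\log W_{p_l}-C_l)_+$.

Let $g=u*\mu$ with $u\in C_c^\infty(\mathbb R)$, and suppose $g(z)=0$ for a real number $z$. Fourier inversion gives
$$g(b)=(b-z)d,\qquad d=\frac i{2\pi}\int\hat g(t)e^{itz}\int_0^te^{is(b-z)}\,ds\,dt\in D. \tag{2}$$
The integral converges absolutely in every $p_l$.

Let $a\in B^1$ be invertible in $A^1$. Write $a^*a=b-z$ with $b\in B_{sa}$ and $z$ real. Choose $g$ as above with $g=1$ on $\sigma_{A^1}(b)$ and $g(z)=0$. By (2), $(a^*a)^{-1}\in B^1$, so $a^{-1}\in B^1$.

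Now let $I$ be a closed ideal, $x=x^*\in I$ and $\eta>0$. Choose $b\in B_{sa}$ with $\|x-b\|_A<\eta$. Choose $g$ as above, vanishing on $[-\eta,\eta]$, with $|g(s)-s|\le4\eta$ on $\sigma_{A^1}(b)$. By (2) with $z=0$, we have $g(b)\in B$. The image of $b$ in $A/I$ has norm less than $\eta$, so $g(b)\in I$. Finally, $\|g(b)-x\|_A\le5\eta$. ∎

We also use the following observation. If $\omega\ge0$ is nondecreasing and subadditive, then
$$\omega(\lambda')/\lambda'\le2\,\omega(\lambda)/\lambda\qquad(0<\lambda\le\lambda'). \tag{3}$$
This applies to $\log W$ and to $\log W_p$.

## 3. Sufficiency in Theorem A

Replace $B,A$ by $B^1,A^1$. Suppose that a real function $h\in C(\mathbb T)$ operates boundedly on $B$.

There are $r\in(0,1]$ and $M>0$ such that
$$\|(h*K)(b+t)\|_B\le M\|K\|_1 \tag{4}$$
for all real $K\in L^1(\mathbb T)$, all $t\in\mathbb R$, and all $b=b^*$ with $\|b\|_B\le2r$.

To see this, it suffices to treat $t=0$ and probability densities $K$. If (4) failed, there would be $b_l\to0$ and densities $K_l$ with $\|(h*K_l)(b_l)\|_B\to\infty$. But these elements are averages of $h$ over the compact set
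$$\{b-t:\ b\in\{0,b_1,b_2,\dots\},\ 0\le t\le2\pi\}.$$

### The non-Lipschitz case

The next proposition is a relative of Katznelson's square root theorem; compare [Be, Cu]. I do not claim it as new.

**Proposition 3.** *If $h$ is not Lipschitz, then $B=A$ with equivalent norms. In particular, $W$ is bounded.*

*Proof.* The derivatives of the Fejér means of $h$ are unbounded. Hence some translate $T$ of a Fejér mean has $|T'(0)|\ge4M/r$. Put $u=2(T-T(0))/T'(0)$. By (4), $u$ maps $U=\{b=b^*:\|b\|_B\le r\}$ into itself. Also $|u(s)-2s|\le C_0s^2$ on $\mathbb R$ for some $C_0>0$.

Put $t_0=1/(8C_0)$. For $|t|\le t_0$ and $0\le i\le l$, let $\tau_i=2^{l-i}u^{\circ i}(2^{-l}t)$. Then
$$|\tau_{i+1}-\tau_i|\le C_02^{i-l-1}\tau_i^2.$$
By induction $|\tau_i|\le2t_0$, and so $|u^{\circ l}(2^{-l}t)-t|\le t_0/4$.

Given $a=a^*$ with $\|a\|_A\le t_0$, choose $b\in B_{sa}$ with $\|b\|_A\le t_0$ and $\|a-b\|_A\le t_0/4$. For large $l$, the element $c=u^{\circ l}(2^{-l}b)$ lies in $U$, and $\|a-c\|_A\le t_0/2$. Repeat the argument with $2(a-c)$. We obtain $a=\sum_{i\ge0}2^{-i}c_i$ with $c_i\in U$. Thus $a\in B$ and $\|a\|_B\le2r$. ∎

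### The main estimate

**Proposition 4.** *If $h$ is Lipschitz, there are $C,c>0$ such that*
$$nE_n(h)\le C\,W(rn^2)^{-c/n}\qquad(n\ge1). \tag{5}$$

Averaging translates, as in [HKKR], gives $|\hat h(n)|\le C/W(rn)$. This loses powers of $n$, which the exact criterion cannot afford. We recover them by iterating $h$ inside the algebra to solve a Kepler equation, and then using Bessel's formula for its solution.

*Proof.* All constants below are independent of $k,j,\lambda,\phi$ and $s$.

**Step 1: dyadic blocks.** Put
$$K_k(x)=(e^{2ikx}+\tfrac12e^{3ikx})F_k(x),\qquad P_k=h*K_k.$$
Comparing Fourier coefficients gives $V_{2k}-V_k=2\operatorname{Re}K_k$. Therefore
$$E_{2k-1}(h)\le2\sum_{i\ge0}\|P_{2^ik}\|_\infty. \tag{6}$$
The spectrum of $K_k$ lies in $(k,4k)$, and $\|K_k\|_1\le2$. Hence $\|P_k\|_\infty\le2E_k(h)\le C/k$.

Fix $\delta\in(0,1]$ with $2M\delta\le r$ and $2\delta\operatorname{Lip}(h)\le\frac12$. For real $\phi$, put $T=\operatorname{Re}(e^{i\phi}P_k)$. Then $\delta\|T'\|_\infty\le\frac12$.

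**Step 2: Kepler's equation.** For real $s$ with $|s|\le\delta$, define periodic functions
$$\psi_0=0,\qquad\psi_{l+1}(x)=sT(x+\psi_l(x)).$$
By the contraction principle, they converge uniformly to the solution of $\psi(x)=sT(x+\psi(x))$.

Let $b=b^*$ with $\|b\|_B\le r$. We have
$$\psi_{l+1}(b+t)=sT\big([b+\psi_l(b+t)]+t\big).$$
By (4) and induction, $\psi_l(b+t)\in B$ and $\|\psi_l(b+t)\|_B\le r\le1$ for all real $t$. Since $T$ is a trigonometric polynomial, $t\mapsto\psi_l(b+t)$ is continuous into $B$. For an integer $\lambda\ge1$,
$$\hat\psi_l(\lambda)e^{i\lambda b}=\frac1{2\pi}\int_0^{2\pi}\psi_l(b+t)e^{-i\lambda t}\,dt.$$
Take norms, take the supremum over $b$, and let $l\to\infty$. This gives $|\hat\psi(\lambda)|\le1/W(r\lambda)$.

The map $x\mapsto x+\psi(x)$ is the inverse of the diffeomorphism $y\mapsto y-sT(y)$. Integration by parts and a change of variable give
$$i\lambda\hat\psi(\lambda)=\frac1{2\pi}\int_0^{2\pi}(1+\psi'(x))e^{-i\lambda x}dx=\frac1{2\pi}\int_0^{2\pi}e^{-i\lambda y+i\lambda sT(y)}dy=:\Phi(s).$$
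Thus $|\Phi(s)|\le\lambda/W(r\lambda)$ on $[-\delta,\delta]$.

**Step 3: Taylor coefficients.** The function $\Phi$ is entire, with
$$\Phi(s)=\sum_{j\ge0}\frac{(i\lambda s)^j}{j!}\,\widehat{T^j}(\lambda),$$
and $|\Phi(s)|\le e^{C\lambda/k}$ for complex $|s|\le2\delta$.

Consider the disc $|s|<2\delta$ slit along $[-\delta,\delta]$. On $|s|\le\delta$, the harmonic measure of the slit is at least an absolute constant $\kappa\in(0,1)$. By the two-constants theorem,
$$|\Phi(s)|\le e^{C\lambda/k}\,\lambda\,W(r\lambda)^{-\kappa}\qquad(|s|\le\delta).$$
Let $j\ge1$ and $jk\le\lambda\le4jk$. Then $\lambda^j/j!\ge k^j$, so Cauchy's inequality yields
$$k^j\,|\widehat{T^j}(\lambda)|\le C^j\cdot4jk\cdot W(rjk)^{-\kappa}.$$

We have $\frac1{2\pi}\int_0^{2\pi}e^{-ij\phi}T^j\,d\phi=2^{-j}P_k^j$. So the same bound, with a larger $C$, holds for $P_k^j$ in place of $T^j$. The spectrum of $P_k^j$ lies in $[jk,4jk]$, and $\|P_k^j\|_\infty=\|P_k\|_\infty^j$. Summing over $\lambda$ and taking $j$-th roots gives
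$$k\|P_k\|_\infty\le C\,k^{2/j}\,W(rjk)^{-\kappa/j}\qquad(j,k\ge1). \tag{7}$$

**Step 4: summation.** Given $n$, put $k=\lceil n/2\rceil$. Apply (7) to every block in (6), with the same value $j=4k$. We get
$$kE_n(h)\le C\sum_{i\ge0}2^{-i}(2^ik)^{1/(2k)}\,W(4rk^2)^{-\kappa/(4k)}\le C\,W(rn^2)^{-\kappa/(4n)}.$$
This is (5). ∎

**Proof of (c)⇒(b)⇒(a) in Theorem A.** The map $b\mapsto R\cos b$ is continuous on $B_{sa}$, so every $f_R$ operates boundedly. By (c), some $h=f_R$ is not Lipschitz or has $S(h)<\infty$. For the periodic version, take $h=f$.

If $h$ is not Lipschitz, then $W$ is bounded by Proposition 3. Otherwise, (5) gives
$$\frac{\log W(rk^2)}{k^2}\le\frac Ck\log\Big(e+\frac1{kE_k(h)}\Big)\qquad(k\ge1).$$
By (3), it follows that $\log W(rn^2)\le Cn^2\varepsilon_n(h)$. Splitting the integral at the points $rn^2$, we obtain
$$\int_r^\infty\lambda^{-2}\log W(\lambda)\,d\lambda\le C\,S(h)<\infty.$$
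In both cases Lemma 2 applies to the original algebra, with $D=B^1$. ∎

## 4. Sufficiency in Theorem B

Assume (a). Fix $b$ and $D$ as in (b), and a defining seminorm $p$ of $D$. Put $c_n=\sup_{\|h\|_{\mathcal F}\le1}|\hat h(n)|$. Then $c_n\le C/n^2$ for $n\ne0$.

For each $s$, the map $h\mapsto h(sb)$ from $\mathcal F$ to $D$ has closed graph, so it is continuous. By homogeneity, $\hat h(n)e^{inx}$ belongs to $\mathcal F$ and has norm at most $\|h\|_{\mathcal F}$. Hence
$$N(s)=\sup_nc_n\,p(e^{insb})<\infty\qquad(s\in\mathbb R).$$

The function $N$ is lower semicontinuous. By Baire's theorem, it is bounded on some interval $[s_0-\delta,s_0+\delta]$. Since $e^{insb}=e^{in(s_0+s)b}(e^{ins_0b})^*$, we get $c_n^2\,W_p(\delta|n|)\le C$. Therefore
$$E_k(\mathcal F)\le\sum_{|n|>k}c_n^{3/4}c_n^{1/4}\le C\,W_p(\delta k)^{-1/8}.$$
By Jackson's theorem $E_k(\mathcal F)\le C/k^2$, so
$$kE_k(\mathcal F)\le C\,E_k(\mathcal F)^{1/2}\le C\,W_p(\delta k)^{-1/16}.$$

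Taking logarithms and using (3) gives $\log W_p(\delta n)\le Cn\,\varepsilon_n(\mathcal F)$. Since $S(\mathcal F)<\infty$, Lemma 2 proves (b). The implication (b)⇒(c) is immediate. ∎

## 5. Necessity in Theorems A and B

### A family of quasianalytic Banach algebras

Let $\theta=(\theta_n)$ be a nonincreasing sequence in $(0,1]$ tending to $0$, and put $w_n=e^{n\theta_n}$. Let $H_n$ be the algebra of $2\pi$-periodic holomorphic functions on the strip $|\operatorname{Im}z|<\theta_n$ such that
$$|u|_n=\sup|u|+\sup|u'|<\infty.$$
For $g\in C(\mathbb T)$, define
$$\|g\|_n=\inf_{u\in H_n}\big(|u|_n+w_n\|g-u\|_\infty\big),\qquad\|g\|_\theta=\sup_n\|g\|_n,$$
where $\|\cdot\|_\infty$ is taken on the real line. Let $B_\theta=\{g:\|g\|_\theta<\infty\}$.

If $g$ is real, we may take $u$ real on $\mathbb R$, by averaging it with $\overline{u(\bar z)}$. We always do so. Then $|\operatorname{Im}u|\le\theta_n|u|_n$ on the strip.

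**Lemma 5.** *$B_\theta$ is a dense, unital, spectrally invariant Banach \*-subalgebra of $C(\mathbb T)$, and its unit ball is uniformly closed. If $\sum\theta_n/n=\infty$, it has a continuum of C\*-norms.*

*Proof.* We have $\|g\|_\infty\le\|g\|_n\le w_n\|g\|_\infty$. Each $\|\cdot\|_n$ is a \*-norm. It is submultiplicative, as one sees by expanding $(u+\rho)(u_1+\rho_1)$ and using $w_n\ge1$. Hence $B_\theta$ is a Banach \*-algebra with uniformly closed unit ball. It contains the trigonometric polynomials.

Suppose $|g|\ge c>0$ and $\|g\|_\theta<R$. Choose $u\in H_n$ with $|u|_n+w_n\|g-u\|_\infty<R$. If $R/w_n\le c/4$ and $R\theta_n\le c/4$, then $|u|\ge c/2$ on the strip, and $1/u$ gives a uniform bound for $\|1/g\|_n$. For the remaining $n$, the numbers $w_n$ are bounded, and $\|1/g\|_n\le w_n/c$. So $1/g\in B_\theta$.

Shifting the contour gives
$$|\hat g(\pm n)|\le e^{-n\theta_n}\|g\|_\theta.$$
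Assume that $\sum\theta_n/n=\infty$ and that $g\in B_\theta$ vanishes on an arc. We show $g=0$ by Ingham's argument [I].

Take $\mu$ from Lemma 1 with $\Omega(t)=\sqrt t$ and small support. Then $G=g*\mu$ vanishes on an arc. For $k\ge1$,
$$\|G^{(k)}\|_\infty\le C\sum_{n\ge1}n^ke^{-n\theta_n-\sqrt n}\le C\,L_k^k,\qquad L_k=k/\theta_{k^4}.$$
Here we used $n^ke^{-n\theta_{k^4}}\le L_k^k$ for $n\le k^4$, and $n^k\le\exp(n^{1/4}\log n)$ for $n>k^4$.

The sequence $L_k$ increases. Moreover $\sum1/L_k=\infty$, because $\sum_{k^4\le n<(k+1)^4}\theta_n/n\le C/L_k$. By the Denjoy–Carleman theorem, $G=0$. Shrinking the support of $\mu$ gives $g=0$.

Thus the supremum over any nondegenerate closed arc is a C\*-norm on $B_\theta$. By density, distinct arcs give distinct norms. ∎

**Lemma 6.** *Let $f:\mathbb R\to\mathbb R$ be locally Lipschitz. Suppose that for each $R\in\mathbb N$ there are $y_n\in(0,1]$ with $\theta_n=o(y_n)$, and entire functions $p_n$, such that:*

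- *(i) $|p_n|+|p_n'|\le C_R$ on $\{|\operatorname{Re}\zeta|\le R,\ |\operatorname{Im}\zeta|\le y_n\}$;*
- *(ii) $w_n\sup_{[-R,R]}|f-p_n|\to0$.*

*Then $f$ operates boundedly on $B_\theta$. If in addition $f\in C^1$ and $p_n'\to f'$ uniformly on $[-R,R]$, then $f$ operates continuously.*

*Proof.* Let $g$ be real with $\|g\|_\theta<R$. Choose $u$ with $|u|_n+w_n\|g-u\|_\infty<R$. For $n\ge n_0(R)$, the range of $u$ lies in the rectangle in (i). Hence
$$|p_n\circ u|_n\le C_R(1+R),\qquad w_n\|f\circ g-p_n\circ u\|_\infty\le R\operatorname{Lip}(f|_{[-R,R]})+o(1).$$
For $n<n_0$, use $\|f\circ g\|_n\le w_n\sup_{[-R,R]}|f|$. So $f$ maps bounded sets to bounded sets. Since balls are convex and uniformly closed, $f$ operates boundedly.

For continuity, let $g,g_1$ be real with $\|g\|_\theta<R/4$ and $\|g_1\|_\theta<\eta<R/4$. Let $u,v\in H_n$ be approximants that witness these two bounds. Let $\varpi$ be the modulus of continuity of $f'$ on $[-R,R]$. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $g_1$.

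By (i) and Cauchy's inequality, at every value $\zeta$ of $u$ or $u+v$ we have
$$p_n'(\zeta)=p_n'(\operatorname{Re}\zeta)+O(\theta_n/y_n)=f'(\operatorname{Re}\zeta)+o(1).$$
So $U=p_n(u+v)-p_n(u)$ satisfies $|U|_n\le C(\eta+\varpi(\eta))+o(1)$.

On the real line, (ii) gives
$$f(g+g_1)-f(g)-U=(g-u+g_1-v)I_1-(g-u)I_0+o(1/w_n).$$
Here $I_1$ is the mean of $f'$ between $u+v$ and $g+g_1$, and $I_0$ is its mean between $u$ and $g$. Since $|I_1-I_0|\le\varpi(\eta)$, we obtain
$$\|f(g+g_1)-f(g)\|_n\le C(\eta+\varpi(\eta))+o(1).$$
Each individual norm $\|\cdot\|_n$ is equivalent to the uniform norm, so continuity at $g$ follows. ∎

### Best approximants in a strip

**Lemma 7.** *Let $h\in C(\mathbb T)$ be real and Lipschitz. Let $q_n$ be its best approximant of degree at most $n$, and write $\varepsilon_n=\varepsilon_n(h)$. Then, with $C$ independent of $n$,*
$$nE_n(h)\le Ce^{-n\varepsilon_n},\qquad|q_n|+|q_n'|\le C\ \text{ on }\ |\operatorname{Im}z|\le\varepsilon_n/4.$$
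*If $h\in C^1$, then $q_n'\to h'$ uniformly on $\mathbb R$.*

*Proof.* Write $E_k=E_k(h)$. Since $kE_k$ is bounded, (1) gives $e^{k\varepsilon_n}\le e+1/(kE_k)\le C/(kE_k)$ for $k\le n$. That is,
$$kE_k\le Ce^{-k\varepsilon_n}\qquad(k\le n). \tag{8}$$

Next, $q_k-h*V_k=(q_k-h)*V_k$. By Bernstein's inequality, $\|q_k'-h'*V_k\|_\infty\le6kE_k$. Hence $\|q_k'\|_\infty\le C$, and $q_k'\to h'$ if $h\in C^1$.

Put $k_0=\min(n,\lceil1/\varepsilon_n\rceil)$ and $k_{i+1}=\min(n,2k_i)$, stopping when $n$ is reached. Since $k_0\varepsilon_n\le2$, the function $q_{k_0}'$ is uniformly bounded on the strip. If $k_i<n$, then $k_i\varepsilon_n\ge2^i$. Bernstein's inequalities and (8) then give, on the strip,
$$|q_{k_{i+1}}'-q_{k_i}'|\le4k_iE_{k_i}\,e^{k_i\varepsilon_n/2}\le Ce^{-2^{i-1}}.$$
Summation bounds $q_n'$. Integration from the real axis bounds $q_n$. ∎

### End of the proof of Theorem A

Suppose (c) fails. The numbers $\varepsilon_n(f_R)$ are positive and nonincreasing in both $n$ and $R$, and $S(f_R)=\infty$ for every $R$. Choose $1=n_1<n_2<\cdots$ such that
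$$\sum_{n_R\le n<n_{R+1}}\frac{\varepsilon_n(f_R)}{Rn}\ge1.$$
Put $\theta_n=\varepsilon_n(f_R)/R$ for $n_R\le n<n_{R+1}$. Then $\theta$ is nonincreasing, $\sum\theta_n/n=\infty$, and $\theta_n=o(\varepsilon_n(f_R))$ for every fixed $R$.

Fix $R$ and apply Lemma 7 to $h=f_{2R}$. The best approximants are even, so $q_n(z)=p_n(2R\cos z)$ for polynomials $p_n$.

On the square $|\operatorname{Re}\zeta|,|\operatorname{Im}\zeta|\le R$, the function $z(\zeta)=\arccos(\zeta/2R)$ is holomorphic, is real on the real axis, and satisfies $|z'|\le1$. Hence $|\operatorname{Im}z(\zeta)|\le|\operatorname{Im}\zeta|$. So condition (i) of Lemma 6 holds with $y_n=\varepsilon_n(h)/4$. Condition (ii) holds because
$$w_nE_n(h)\le Cn^{-1}e^{n(\theta_n-\varepsilon_n(h))}\to0.$$
If $f\in C^1$, then also $p_n'\to f'$ uniformly on $[-R,R]$.

By Lemmas 5 and 6, $B_\theta$ is the required counterexample.

If $f$ is periodic and Lipschitz with $S(f)=\infty$, choose $\theta_n=o(\varepsilon_n(f))$ in the same way, and take $h=f$ and $p_n=q_n$. ∎

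### End of the proof of Theorem B

Suppose $S(\mathcal F)=\infty$. As above, choose a nonincreasing $\theta_n=o(\varepsilon_n(\mathcal F))$ with $\sum\theta_n/n=\infty$. Every real $h$ in the unit ball of $\mathcal F$ has $\varepsilon_n(h)\ge\varepsilon_n(\mathcal F)$. By Lemmas 6 and 7, it operates on $B_\theta$. These functions span $\mathcal F$, so (c) fails by Lemma 5. ∎

## 6. Examples

**The threshold for smooth functions.** For $\alpha>0$, let
$$f(t)=\sum_{l\ge1}e^{-2^l/l^\alpha}\cos(2^lt).$$
Here $E_k(f)$ is comparable to the first coefficient whose frequency exceeds $k$. Hence $\varepsilon_n(f)\asymp(\log n)^{-\alpha}$. So $f$ forces uniqueness exactly when $\alpha>1$.

**The criterion is not classical quasianalyticity.** Let $f(t)=\sum_ln_l^{-3/2}\cos(n_lt)$, with integers $n_1\ge3$ and $n_{l+1}\ge2n_l$. Then $f\in C^1\setminus C^2$. For $n_l\le n<n_{l+1}$,
$$E_n(f)\asymp n_{l+1}^{-3/2},\qquad\varepsilon_n(f)\asymp\min\Big(\frac{\log n_l}{n_l},\ \frac{\log n_{l+1}}n\Big).$$
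Summing over each block shows that $f$ forces uniqueness exactly when
$$\sum_l\frac{\log n_l}{n_l}\,\log\log n_{l+1}<\infty.$$

For $n_{l+1}=2^{n_l}$, the function forces uniqueness, although it satisfies Beurling's quasianalyticity condition $\sum n^{-2}\log(1/E_n)=\infty$. So the running minimum in (1) is essential. For $n_{l+1}=2^{2^{n_l}}$, it does not force uniqueness, although it is not even $C^2$.

**Boundedness cannot be dropped from Theorem A.** The function $f(t)=|t|$ satisfies (c), since the Fourier coefficients of $|\cos x|$ give $E_k(f_1)\ge c/k^2$.

Let $B$ consist of the sequences $b_n=g(1/n)+\rho_n$, where $g(z)=\sum_{j\ge0}g_jz^j$ and
$$\|b\|_B=\sum_j|g_j|+\sup_n2^n|\rho_n|<\infty.$$
The decomposition is unique. Thus $B$ is a dense Banach \*-subalgebra of the C\*-algebra of convergent sequences.

Let $b$ be real. If $g\ne0$, then $b_n$ eventually has constant sign, so $|b|\in B$. If $g=0$, this is clear. So $f$ maps $B_{sa}$ into $B$. Nevertheless $\max(\|b\|_\infty,|g(-1)|)$ is a second C\*-norm: on $b_n=1-1/n$ it equals $2$, whereas $\|b\|_\infty=1$.

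## 7. Proof of Theorem C

Let $A$ be the C\*-completion of $\mathcal B$. Translations act on $A$ by \*-automorphisms. We use the Calderón–Vaillancourt inequality and its inverse [CFM, §3]: for some $N$ and $C$, and all $a\in\mathcal B$,
$$\|a\|_A\le C\max_{|\gamma|\le N}\|\partial^\gamma a\|_\infty,\qquad\|a\|_\infty\le C\max_{|\gamma|\le N}\|\partial^\gamma a\|_A. \tag{9}$$
These also hold for nonunital $\mathcal C$, because $\mathcal B$ is an isometrically embedded ideal of $\mathcal B_J^{\mathcal C^1}(\mathbb R^d)$ [R, Proposition 5.4].

By (9), the action is strongly continuous, and $\mathcal B$ is complete for the seminorms $\|\partial^\alpha a\|_A$. Mollification then shows that $\mathcal B$ is exactly the space of smooth vectors of $A$; compare [R, Theorem 7.1].

By (9) and $m_{k+1}\le H^km_k$, we may use $\|\cdot\|_A$ instead of $\|\cdot\|_\infty$ in the definition of $\mathcal B^m$. The Leibniz rule and $m_jm_k\le m_{j+k}$ show that $\mathcal B^m$ is a \*-algebra.

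For $a\in A$, let $a_\eta$ be the average of the translates of $a$ against a Gaussian of width $\eta$. Then $a_\eta\to a$ as $\eta\to0$, and $\|\partial^\alpha a_\eta\|_A\le C_\eta^{|\alpha|+1}\alpha!$. So $a_\eta\in\mathcal B^m$, and $\mathcal B^m$ is dense.

**Spectral invariance.** We use the classical method of majorants; compare [Kl]. For $b\in(\mathcal B^m)^1$, consider the formal series
$$\beta(z)=\sum_{\alpha\ne0}\|\partial^\alpha b\|_A\,z^\alpha/\alpha!,$$
and write $[z^\alpha]$ for coefficient extraction. Log-convexity gives $m_jm_{k_1}\cdots m_{k_j}\le m_{k_1+\dots+k_j}$ when all $k_i\ge1$. A multi-index $\alpha$ has at most $(2d)^{|\alpha|}$ ordered decompositions into nonzero multi-indices. Hence, for each $L>0$,
$$\sum_jL^jm_j\,[z^\alpha]\beta^j\le C_L^{|\alpha|}m_{|\alpha|}. \tag{10}$$

If $b$ is invertible in $A^1$, then $b^{-1}$ is smooth. The Neumann series gives
$$\frac{\|\partial^\alpha b^{-1}\|_A}{\alpha!}\le\sum_j\|b^{-1}\|_A^{j+1}[z^\alpha]\beta^j.$$
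Since $m_j\ge1$, (10) shows that $b^{-1}\in(\mathcal B^m)^1$.

**Case 1: the series converges.** For $b=b^*$, the Dyson expansion gives
$$\frac{\|\partial^\alpha e^{itb}\|_A}{\alpha!}\le\sum_j\frac{|t|^j}{j!}[z^\alpha]\beta^j.$$
Suppose that $g\in C_c^\infty(\mathbb R)$ and $\|g^{(j)}\|_\infty\le C^{j+1}j!\,m_j$ for all $j$. Then $\int|\hat g(t)||t|^jdt\le L^{j+1}j!\,m_j$ for some $L$. By (10), $g(b)\in(\mathcal B^m)^1$. If $b\in\mathcal B^m$ and $g(0)=0$, then $g(b)\in\mathcal B^m$.

By the Denjoy–Carleman theorem, this class of functions contains mollifiers of arbitrarily small support. The last paragraph of the proof of Lemma 2 therefore shows that $\mathcal B^m$ separates ideals. So its C\*-norm is unique.

For the remaining cases, let $e_\xi(x)=e^{2\pi i\xi\cdot x}$. This is a unitary element of $\mathcal B_J^{\mathcal C^1}(\mathbb R^d)$, and hence a multiplier of $A$. Fourier inversion in the product formula gives
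$$(e_\xi\times a)(x)=e_\xi(x)\,a(x+J\xi),\qquad(a\times e_\xi)(x)=e_\xi(x)\,a(x-J\xi). \tag{11}$$

**Case 2: $\det J\ne0$.** By (11), conjugation by $e_\xi$ is translation by $2J\xi$. Hence every closed ideal $I$ of $A$ is translation invariant. For $a\in I$, we get $a_\eta\in I\cap\mathcal B^m$. So $\mathcal B^m$ separates ideals, and its C\*-norm is unique.

**Case 3: $\det J=0$ and the series diverges.** Choose $0\ne\xi\in\ker J$. Choose nonzero real functions $\chi_1,\chi_2\in C^\infty(\mathbb T)$ with disjoint supports, and put $\varphi_i(x)=\chi_i(2\pi\xi\cdot x)$.

By (11) and Fourier expansion, $\varphi_1$ is a central multiplier that acts on $\mathcal B$ by pointwise multiplication. So
$$I=\{a\in A:\varphi_1\times a=0\}$$
is a closed ideal. It is nonzero, since it contains $\varphi_2c$ for every $c\in\mathcal C$.

An element of $I\cap\mathcal B^m$ vanishes on a nonempty open set. Apply the Denjoy–Carleman theorem along lines, after composing with functionals on $\mathcal C$. It follows that the element is zero.

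The quotient norm of $A/I$ therefore restricts to a C\*-norm on $\mathcal B^m$. It differs from $\|\cdot\|_A$, because $\mathcal B^m$ is dense and $I\ne0$. ∎
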